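\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{Remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathscr V}
\newcommand{\M}{\mathscr M}
\newcommand{\PP}{\mathscr P}
\newcommand{\KK}{\mathscr K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Nm}{\mathrm N}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Omega theorems for central values of modular $L$-functions]{Omega theorems for central values of modular $L$-functions in the weight and spectral aspects}
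\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove unconditional $\Omega$-theorems of Bondarenko--Seip size for the central $L$-values of holomorphic, Maass and Hilbert newforms of fixed level, as the weight or the eigenvalue grows. The exponent is larger by a factor $\sqrt{\log\log\log k}$ than in the weight aspect bounds of Soundararajan (2008) and White (2022). The forms that we produce are dihedral.
\end{abstract}

\section{Introduction}

How large the central value in a family of $L$-functions can be is a basic question in analytic number theory. In 2008, Soundararajan \cite{So} developed the resonance method and applied it to three families: the Riemann zeta function on the critical line, quadratic Dirichlet $L$-functions, and holomorphic cusp forms of large weight. For the third family he proved that, for every large weight $\ell\equiv0\pmod 4$, some Hecke eigenform $f$ of level one satisfies
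\begin{equation}\label{Sound}
L(\tfrac12,f)\geqslant\exp\bigg(\big(\sqrt2+o(1)\big)\sqrt{\frac{\log \ell}{\log_2\ell}}\bigg).
\end{equation}
Gun and Lunia \cite{GL} later counted the forms with such values, and Peyrot \cite{Pe} carried the method over to Maass forms. In 2022, White \cite{Wh} treated the angular Hecke characters of an imaginary quadratic field, that is, CM forms of fixed level and growing weight. He obtained central values whose logarithm has the same order as in \eqref{Sound}.

For the first family, Soundararajan's bound has since been improved in order of magnitude. Put
\[
\V(x)=\sqrt{\frac{\log x\,\log_3x}{\log_2x}}.
\]
Building on work of Aistleitner \cite{Ai}, Bondarenko and Seip \cite{BS1,BS2} showed that $\log|\zeta(\frac12+it)|$ can be as large as a positive multiple of $\V(t)$. In 2019, de la Bret\`eche and Tenenbaum \cite{BT} proved that, for fixed $\beta\in[0,1)$,
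\begin{equation}\label{dlBT}
\max_{T^\beta\leqslant t\leqslant T}|\zeta(\tfrac12+it)|\geqslant\exp\Big(\big(\sqrt{2(1-\beta)}+o(1)\big)\V(T)\Big).
\end{equation}
Central values on the scale $\V$ are also known for Dirichlet characters to a prime modulus \cite{BT} and for class group characters \cite{CV}. For the second family they were obtained under the Generalized Riemann Hypothesis by Darbar and Maiti \cite{DM}; see \cite{DWZZ,DL} for improvements and extensions.

For the third family we know of no improvement on the order in \eqref{Sound}, at any fixed level. The difficulty is that the method of Bondarenko and Seip needs all off-diagonal terms to be non-negative (see \cite{BDHHS} for a discussion). The Kloosterman sums in the Petersson formula do not have this property. One can avoid them by restricting to CM forms, but then a second obstacle appears. The conductor varies within the family, the cutoff in the approximate functional equation varies with it, and this again destroys positivity. Replacing the cutoff by a fixed long one makes the contribution of the trivial character too large.

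In this paper we remove the second obstacle, and reach the scale $\V$ in both the weight aspect and the spectral aspect.

Let $K$ be an imaginary quadratic field with discriminant $D$, class number $h$ and $w$ units. For a fractional ideal $\fa$, write $\fa^h=(\alpha)$ and set $\xi(\fa)=(\alpha/|\alpha|)^w$. For $k\geqslant1$, the Hecke $L$-function $L(s,\xi^k)=\sum_\fa\xi^k(\fa)\Nm\fa^{-s}$ is the $L$-function of a holomorphic newform of weight $hwk+1$, level $|D|$ and nebentypus $\chi_D$ (see \cite[Chapter 12]{Iw}). Its central value is real.

\begin{theorem}\label{T1}
Let the imaginary quadratic field $K$ be fixed. As $T\to\infty$,
\[
\max_{1\leqslant k\leqslant T}L(\tfrac12,\xi^k)\geqslant\exp\Big(\big(\sqrt2+o(1)\big)\V(T)\Big).
\]
In particular, there are newforms $f$ on $\Gamma_1(4)$ of arbitrarily large weight $\ell$ with
\[
L(\tfrac12,f)\geqslant\exp\bigg(\big(\sqrt2+o(1)\big)\sqrt{\frac{\log\ell\,\log_3\ell}{\log_2\ell}}\bigg).
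\]
\end{theorem}

The next theorem shows that many weights have large central values. It also gives the exact analogue of \eqref{dlBT}.

\begin{theorem}\label{T2}
Let $K$ be as above and let $c\in(0,\sqrt2)$ be fixed. As $T\to\infty$,
\[
\#\big\{1\leqslant k\leqslant T:\ L(\tfrac12,\xi^k)\geqslant e^{c\V(T)}\big\}\geqslant T^{1-c^2/2-o(1)}.
\]
Consequently, for fixed $\beta\in(0,1)$,
\[
\max_{T^\beta\leqslant k\leqslant T}L(\tfrac12,\xi^k)\geqslant\exp\Big(\big(\sqrt{2(1-\beta)}+o(1)\big)\V(T)\Big).
\]
\end{theorem}

Now let $K$ be a real quadratic field with discriminant $D$, class number $h$ and fundamental unit $\eta>1$. Write $\fa^h=(\alpha)$ and set $\xi(\fa)=|\alpha/\alpha'|^{i\pi/\log\eta}$, where $\alpha'$ is the conjugate of $\alpha$. By a theorem of Maass \cite{Ma}, for $k\geqslant1$ the function $L(s,\xi^k)$ is the $L$-function of a Maass cusp form of level $D$, nebentypus $\chi_D$ and eigenvalue $\frac14+t_k^2$, where $t_k=\pi hk/\log\eta$.

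\begin{theorem}\label{T3}
Let the real quadratic field $K$ be fixed. As $T\to\infty$,
\[
\max_{1\leqslant k\leqslant T}L(\tfrac12,\xi^k)\geqslant\exp\Big(\big(\sqrt2+o(1)\big)\V(T)\Big).
\]
\end{theorem}

Finally, let $K$ be a totally imaginary quadratic extension of a totally real field $F$ of degree $d$. Let $h$ be the class number of $K$ and $w$ the number of roots of unity in $K$. Choose an embedding $\iota_j:K\to\mathbb C$ above each of the $d$ real places of $F$. For $\fa^h=(\alpha)$ set $\xi_j(\fa)=\iota_j(\alpha/\alpha')^{2w}$. This is well defined, since $u/u'$ is a root of unity for every unit $u$. For non-zero $k\in\Z^d$, the character $\xi^k=\xi_1^{k_1}\cdots\xi_d^{k_d}$ corresponds to a Hilbert newform over $F$ of weight $(4hw|k_j|+1)_j$, whose level is the discriminant of $K/F$ (see \cite[\S12]{JL}).

\begin{theorem}\label{T4}
Let $K/F$ be fixed. As $T\to\infty$,
\[
\max_{\substack{k\in\Z^d\setminus\{0\}\\ |k_1|,\dots,|k_d|\leqslant T}}L(\tfrac12,\xi^k)\geqslant\exp\Big(\big(\sqrt{2d}+o(1)\big)\V(T)\Big).
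\]
\end{theorem}

\begin{Remark}
The $L$-functions in Theorem \ref{T4} have degree $2d$ over $\Q$. If $K/F$ is unramified at all finite primes, the Hilbert newforms have full level.
\end{Remark}

\begin{Remark}
All our forms are dihedral and have non-trivial nebentypus. We do not improve \eqref{Sound} for $\mathrm{SL}_2(\Z)$ itself. Also, \eqref{Sound} holds in every large weight divisible by $4$, and White's bound holds in every dyadic range, whereas our weights are only located as in Theorem \ref{T2}.
\end{Remark}

The proofs use the long resonator method. The resonator is built from sparse subsets of blocks of primes, following Bondarenko--Seip \cite{BS1} and de la Bret\`eche--Tenenbaum \cite{BT}. We compare the two resonance sums term by term, off-diagonal terms included, as Aistleitner, Mahatab and Munsch \cite{AMM} do on the $1$-line. The new ingredient is the choice of approximate functional equation. We use one whose cutoff decays only like the power $-a$ of the norm, with $a$ slightly above $\frac12$, and we give the $k$-th member of the family a weight of size $|k|^{-a}$. The product of the cutoff and the weight is then a positive definite function of $k$, for every ideal at once.

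\bigskip

\textbf{Notations:} 1) $\log_2x=\log\log x$ and $\log_3x=\log\log\log x$. 2) Sums over $\fa,\fb,\fc$ run over non-zero integral ideals of $K$, and $\Nm$ is the absolute norm. 3) For $k\in\Z^d$ and $z\in\mathbb C^d$, we write $|k|=\max_j|k_j|$ and $z^k=\prod_jz_j^{k_j}$. 4) A function on $\Z^d$ is \emph{positive definite} if it is the Fourier transform of a finite non-negative measure on the torus. Such a function is bounded in modulus by its value at $0$. 5) Implied constants may depend on $K$ and on all fixed parameters.

\section{Proof of Theorem \ref{T1}}\label{S2}

The first two lemmas will be used for all four theorems, so we state them in general. Let $K/F$ be a fixed quadratic extension of number fields, with non-trivial automorphism $\alpha\mapsto\alpha'$. Let $\xi_1,\dots,\xi_d$ be unitary characters of the group of fractional ideals of $K$ such that
\begin{equation}\label{conj}
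\xi_j(\fa')=\overline{\xi_j(\fa)}\qquad(1\leqslant j\leqslant d).
\end{equation}
All the characters in the introduction satisfy \eqref{conj}. We write $\xi(\fa)=(\xi_1(\fa),\dots,\xi_d(\fa))$.

For each prime $\fp$ of $F$ that splits in $K$, fix a prime $\fP$ above it. Let $\PP$ be a finite set of such primes. For $m\in\Z^\PP$ and $\delta\in\{0,\pm1\}^\PP$, put
\[
z(m)=\prod_{\fp\in\PP}\xi(\fP)^{m_\fp},\qquad \fa(\delta)=\prod_{\delta_\fp=1}\fP\prod_{\delta_\fp=-1}\fP',
\]
where the first product is taken coordinatewise. The ideals $\fa(\delta)$ are distinct, and \eqref{conj} gives
\begin{equation}\label{adelta}
\xi(\fa(\delta))=z(\delta),\qquad \Nm\fa(\delta)=\prod_{\delta_\fp\neq0}\Nm\fp.
\end{equation}

The following lemma is a variant of the construction in \cite{BT}. We need the lower bound at every point of $\M$, not only on average, so we give the proof.

\begin{lemma}\label{L1}
Let $c_1\in(0,2)$ be fixed, let $N$ be large, and put $Y=\exp((\log N)^{2/3})$. There are a finite set $\PP$ of split primes and a non-empty set $\M\subset\{0,\pm1\}^\PP$ with $|\M|\leqslant N$ such that, for every $l\in\M$,
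\[
\sum_{\substack{\delta\in\{0,\pm1\}^\PP,\ \Nm\fa(\delta)\leqslant Y\\ l-\delta\in\M}}\Nm\fa(\delta)^{-1/2}\geqslant e^{c_1\V(N)}.
\]
\end{lemma}

\begin{proof}
Fix $\lambda>1$ and $\gamma\in(0,1)$, both so close to $1$ that $2b\gamma>c_1$, where $b=\sqrt{(1-1/\lambda)/\log\lambda}$. Let $j$ run over the integers with $(\log_3N)^2<j\leqslant(\log_2N)^\gamma$. Then
\begin{equation}\label{harm}
\sum_j\frac1j=(\gamma+o(1))\log_3N.
\end{equation}
All the $o(1)$ terms below are uniform in $j$.

Put $y_j=\lambda^j\log N$. Let $\PP_j$ be the set of split primes with $y_j/\lambda<\Nm\fp\leqslant y_j$, and let $\PP$ be the union of the $\PP_j$. Since $\log y_j=(1+o(1))\log_2N$, the prime ideal theorem gives
\[
P_j:=|\PP_j|=(1+o(1))\frac{(1-1/\lambda)\,y_j}{2\log_2N}.
\]
Define
\[
u_j=\Big\lfloor\frac{\log N}{j^2\log\lambda\,\log_3N}\Big\rfloor,\qquad
v_j=\Big\lfloor\sqrt{\frac{2u_jP_j}{y_j}}\Big\rfloor=(1+o(1))\frac bj\sqrt{\frac{\log N}{\log_2N\log_3N}}.
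\]
Then $v_j\to\infty$ and $v_j=o(u_j)$. Moreover
\[
\log\frac{2eP_j}{u_j}=j\log\lambda+O(\log_3N)=(1+o(1))\,j\log\lambda,
\]
so $u_j=o(P_j)$.

Let $\M$ consist of the vectors in $\{0,\pm1\}^\PP$ that have exactly $u_j$ non-zero entries in each block $\PP_j$. By \eqref{harm},
\[
\log|\M|=\sum_j\log\Big(2^{u_j}\binom{P_j}{u_j}\Big)\leqslant\sum_ju_j\log\frac{2eP_j}{u_j}=(\gamma+o(1))\log N,
\]
and hence $|\M|\leqslant N$.

Now fix $l\in\M$, and form $\delta$ as follows. In each block $\PP_j$, choose $v_j$ primes with $l_\fp\neq0$ and put $\delta_\fp=l_\fp$ there. Choose also $v_j$ primes with $l_\fp=0$ and put $\delta_\fp=\pm1$ there, with arbitrary signs. Put $\delta_\fp=0$ elsewhere. Different choices give different $\delta$, and always $l-\delta\in\M$. By \eqref{harm} we have $\sum_jv_j=(b\gamma+o(1))\V(N)$. Therefore
\[
\Nm\fa(\delta)\leqslant\prod_jy_j^{2v_j}=\exp\big(O(\V(N)\log_2N)\big)\leqslant Y.
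\]
By Stirling's formula, the sum in the lemma is at least
\[
\prod_j\binom{u_j}{v_j}\binom{P_j-u_j}{v_j}\frac{2^{v_j}}{y_j^{v_j}}
=\prod_j\Big((1+o(1))\frac{2e^2u_jP_j}{y_jv_j^2}\Big)^{v_j}
=\exp\big((2b\gamma+o(1))\V(N)\big).
\]
This proves the lemma.
\end{proof}

Next we isolate what is needed from the approximate functional equation. Fix $a\in(\frac12,1)$. Consider functions $W_\nu:\Z^d\to[0,\infty)$, indexed by real $\nu\geqslant1$, and a function $\omega:\Z^d\setminus\{0\}\to(0,\infty)$. We call them \emph{admissible with exponent $a$} if the following four conditions hold.

\begin{enumerate}
\item[(W1)] $W_\nu$ and $W_\nu-W_\mu$ are positive definite whenever $1\leqslant\nu\leqslant\mu$.
\item[(W2)] $W_\nu(0)\ll\nu^{-\sigma}$ for some fixed $\sigma>\frac12$.
\item[(W3)] $\omega(k)\gg|k|^{-da}$, and there is a constant $C$ such that $W_\nu(k)\geqslant\frac12\omega(k)$ whenever $|k|\geqslant C\nu$.
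\item[(W4)] The function
\[
A(k)=\sum_\fa\frac{\xi^k(\fa)}{\sqrt{\Nm\fa}}\,W_{\Nm\fa}(k)
\]
satisfies $2A(k)=\omega(k)\big(L(\frac12,\xi^k)+O(1)\big)$ for all $k\neq0$.
\end{enumerate}

By (W1) and (W2), the series for $A(k)$ converges absolutely and
\begin{equation}\label{Abound}
|A(k)|\leqslant A(0)\ll1\qquad(k\in\Z^d).
\end{equation}
By \eqref{conj}, $A(k)$ is real and even.

\begin{lemma}\label{L2}
Suppose that admissible functions with exponent $a$ are given. Fix $\theta\in(0,1-a)$ and $c\in(0,2\sqrt\theta)$. Put $X=T^d$ and
\[
\KK=\big\{k\in\Z^d:\ 0<|k|\leqslant T,\ L(\tfrac12,\xi^k)\geqslant e^{c\V(X)}\big\}.
\]
Then, as $T\to\infty$,
\[
\sum_{k\in\KK}|A(k)|\geqslant X^{1-a-\theta-o(1)}.
\]
In particular, $\KK$ is non-empty for all large $T$.
\end{lemma}

\begin{proof}
Fix $c_1<2$ with $c_1\sqrt\theta>c$. Apply Lemma \ref{L1} with $N=X^\theta$, and put $B=e^{c_1\V(N)}$. Then
\begin{equation}\label{BY}
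B=\exp\big((c_1\sqrt\theta+o(1))\V(X)\big),\qquad Y=X^{o(1)}.
\end{equation}
Let $T_1=T/\log T$, and define
\[
R(k)=\sum_{m\in\M}z(m)^k,\qquad \Phi(k)=\exp\Big(-\frac{k_1^2+\dots+k_d^2}{2T_1^2}\Big).
\]
We shall compare the two sums
\[
I_1=\sum_{k\in\Z^d}W_Y(k)|R(k)|^2\Phi(k),\qquad I_2=\sum_{k\in\Z^d}A(k)|R(k)|^2\Phi(k).
\]

For $z$ on the torus, put $\Psi_\nu(z)=\sum_kW_\nu(k)\Phi(k)z^k$. By Poisson summation, $\sum_k\Phi(k)z^k>0$ for every such $z$. So (W1) gives
\begin{equation}\label{Psi}
\Psi_\nu(z)\geqslant\Psi_\mu(z)\geqslant0\qquad(1\leqslant\nu\leqslant\mu).
\end{equation}
Expanding $|R(k)|^2$, we find that
\[
I_1=\sum_{l,n\in\M}\Psi_Y\big(z(l-n)\big),\qquad
I_2=\sum_\fa\frac1{\sqrt{\Nm\fa}}\sum_{m,n\in\M}\Psi_{\Nm\fa}\big(\xi(\fa)z(m-n)\big).
\]
Every term in both sums is non-negative. In $I_2$, keep only the terms with $\fa=\fa(\delta)$, $\Nm\fa\leqslant Y$ and $l:=m+\delta\in\M$. Then \eqref{adelta}, \eqref{Psi} and Lemma \ref{L1} give
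\begin{equation}\label{I2lower}
I_2\geqslant\sum_{l,n\in\M}\Psi_Y\big(z(l-n)\big)\sum_{\substack{\Nm\fa(\delta)\leqslant Y\\ l-\delta\in\M}}\Nm\fa(\delta)^{-1/2}\geqslant B\,I_1.
\end{equation}

In $I_1$, keep only the terms with $l=n$. If $T_1/2\leqslant k_j\leqslant T_1$ for all $j$, then $\Phi(k)\gg1$, and $W_Y(k)\gg X^{-a}$ by (W3) and \eqref{BY}. Hence
\begin{equation}\label{I1lower}
I_1\geqslant|\M|\sum_kW_Y(k)\Phi(k)\geqslant|\M|\,X^{1-a-o(1)}.
\end{equation}

We now bound $I_2$ from above, using $|R(k)|\leqslant|\M|$. By \eqref{Abound}, the terms with $|k|<CY$ contribute $O(|\M|^2Y^d)$. The terms with $|k|>T$ contribute $O(|\M|^2)$, since the sum of $\Phi(k)$ over this range is $O(1)$. If $CY\leqslant|k|\leqslant T$ and $k\notin\KK$, then (W3) and (W4) give
\[
A(k)\leqslant\tfrac12\omega(k)\big(e^{c\V(X)}+O(1)\big)\leqslant2e^{c\V(X)}W_Y(k).
\]
Altogether,
\[
I_2\leqslant2e^{c\V(X)}I_1+|\M|^2\Big(X^{o(1)}+\sum_{k\in\KK}|A(k)|\Big).
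\]
By \eqref{BY}, we have $B\geqslant2e^{c\V(X)}+1$ for large $T$. So \eqref{I2lower} and \eqref{I1lower} yield
\[
X^{o(1)}+\sum_{k\in\KK}|A(k)|\geqslant\frac{I_1}{|\M|^2}\geqslant X^{1-a-\theta-o(1)}.
\]
Since $1-a-\theta>0$, the lemma follows.
\end{proof}

It remains to construct admissible functions. For $x\geqslant0$ and $u>0$, define
\begin{equation}\label{px}
p_x(u)=\frac{u^{a-1}}{\Gamma(a)^2}\int_0^\infty\tau^{2a-1}e^{-\tau u}(1+\tau)^{-x-a-\frac12}\dd\tau.
\end{equation}
The point of this definition is that $p_x(u)$ depends on $x$ as a positive mixture of the exponentials $(1+\tau)^{-x}$. Integrating first in $u$ and then evaluating a beta integral, we get
\begin{equation}\label{mellin}
\int_0^\infty u^sp_x(u)\dd u=H(s)\,\frac{\Gamma(x+\frac12+s)}{\Gamma(x+\frac12+a)},\qquad H(s)=\frac{\Gamma(a+s)\Gamma(a-s)}{\Gamma(a)^2},
\end{equation}
for $-\frac12<\operatorname{Re}s<a$. The function $H$ is even, is holomorphic for $|\operatorname{Re}s|<a$, decays exponentially in vertical strips, and satisfies $H(0)=1$.

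\begin{lemma}\label{L3}
Suppose that there are constants $Q,g>0$ with the following property. For every non-zero $k\in\Z^d$, the function
\[
\Lambda_k(s)=Q^s\prod_{j=1}^d\Gamma(s+x_j)\cdot L(s,\xi^k),\qquad x_j=g|k_j|,
\]
is entire, is bounded in vertical strips, and satisfies $\Lambda_k(s)=\Lambda_k(1-s)$. Then, for every $a\in(\frac12,1)$, the functions
\[
W_\nu(k)=\int_{u_1\cdots u_d>\nu/Q}\ \prod_{j=1}^dp_{x_j}(u_j)\dd u_1\cdots\mathrm du_d,\qquad
\omega(k)=\prod_{j=1}^d\frac{\Gamma(x_j+\frac12)}{\Gamma(x_j+\frac12+a)}
\]
are admissible with exponent $a$.
\end{lemma}

\begin{proof}
By \eqref{px}, both $W_\nu$ and $W_\nu-W_\mu$ are mixtures of the functions $k\mapsto\prod_jr_j^{|k_j|}$ with $0<r_j<1$, against a non-negative measure. This measure is finite, by \eqref{mellin} at $s=0$. Each of these functions is the Fourier transform of a product of Poisson kernels. This proves (W1).

For $\frac12<\sigma<a$, we insert the factor $(Qu_1\cdots u_d/\nu)^\sigma\geqslant1$ in the integral and apply \eqref{mellin}. This gives $W_\nu(0)\ll\nu^{-\sigma}$, which is (W2).

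Stirling's formula gives $\omega(k)\asymp\prod_j(1+|k_j|)^{-a}\gg|k|^{-da}$. By \eqref{mellin} at $s=0$, the integral of $\prod_jp_{x_j}(u_j)$ over $(0,\infty)^d$ equals $\omega(k)$. Using \eqref{mellin} at $s=-\frac14$, we obtain
\[
\omega(k)-W_\nu(k)\leqslant\Big(\frac\nu Q\Big)^{1/4}\prod_j\int_0^\infty u^{-1/4}p_{x_j}(u)\dd u\ll\omega(k)\Big(\frac\nu{|k|}\Big)^{1/4}.
\]
This proves (W3).

Finally, \eqref{mellin} and Mellin inversion give, for $0<\sigma<a$,
\begin{equation}\label{Wmellin}
W_\nu(k)=\frac1{2\pi i}\int_{(\sigma)}\Big(\frac Q\nu\Big)^s\prod_{j=1}^d\frac{\Gamma(x_j+\frac12+s)}{\Gamma(x_j+\frac12+a)}\,H(s)^d\,\frac{\mathrm ds}s.
\end{equation}
Take $\frac12<\sigma<a$ and $k\neq0$, and sum over $\fa$. The result is
\[
A(k)=\frac{Q^{-1/2}}{\prod_j\Gamma(x_j+\frac12+a)}\cdot\frac1{2\pi i}\int_{(\sigma)}\Lambda_k(\tfrac12+s)H(s)^d\,\frac{\mathrm ds}s.
\]
The integrand is odd, and its only possible pole in $|\operatorname{Re}s|\leqslant\sigma$ is at $s=0$. Moving the line to $\operatorname{Re}s=-\sigma$ shows that the integral, with its factor $1/2\pi i$, equals $\frac12\Lambda_k(\frac12)$. Thus
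\[
2A(k)=\omega(k)L(\tfrac12,\xi^k),
\]
and (W4) holds with no error term.
\end{proof}

We can now prove Theorem \ref{T1}. Let $K$ be imaginary quadratic, $F=\Q$ and $d=1$. On principal ideals, $\xi^k((\alpha))=(\alpha/|\alpha|)^{hwk}$. By Hecke's theorem (see \cite[Section 3.8]{IK}), the function $\Lambda_k$ with $Q=\sqrt{|D|}/2\pi$ and $g=hw/2$ is entire and bounded in vertical strips for $k\neq0$. By \eqref{conj}, $L(s,\xi^{-k})=L(s,\xi^k)$. The root number is $i^{-hw|k|}\xi^k((\sqrt D))$, which equals $1$ because $hwk$ is even. So Lemma \ref{L3} applies.

Given $c<\sqrt2$, choose $\theta\in(c^2/4,\frac12)$ and then $a\in(\frac12,1-\theta)$. By Lemma \ref{L2}, for all large $T$ there is $k\in[1,T]$ with $L(\frac12,\xi^k)\geqslant e^{c\V(T)}$. This proves the first claim. The second claim is the case $K=\Q(i)$, where the weight is $4k+1$.

\section{Proof of Theorem \ref{T2}}

We keep the functions from Lemma \ref{L3}, with $K$ imaginary quadratic. The only extra input is the following standard mean value estimate.

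\begin{lemma}\label{L4}
Let $U,M\geqslant1$ and $|b(\fa)|\leqslant1$. For every $\epsilon>0$,
\[
\sum_{|k|\leqslant U}\Big|\sum_{\Nm\fa\leqslant M}b(\fa)\xi^k(\fa)\Big|^2\ll M^{1+\epsilon}(U+M).
\]
\end{lemma}

\begin{proof}
Majorize the range of $k$ by a multiple of $e^{-k^2/2U^2}$, expand the square, and apply Poisson summation. We have $\xi(\fa)\overline{\xi(\fb)}=\xi(\fa\fb')$, and an ideal of norm at most $M^2$ has $O(M^\epsilon)$ divisors. So the left side is
\begin{equation}\label{LS}
\ll UM^\epsilon\sum_{\Nm\fc\leqslant M^2}\big(1+U|\arg\xi(\fc)|\big)^{-2},
\end{equation}
where the argument is taken in $(-\pi,\pi]$.

Consider the ideals $\fc$ in one ideal class, and fix an ideal $\fb_0$ in the inverse class. Then $\fc\fb_0=(\alpha)$ with $\alpha\in\fb_0$ and $|\alpha|\ll M$. If $\arg\xi(\fc)$ lies in a given arc of length $1/U$, then $\alpha$ lies in one of $hw$ sectors of angle $O(1/U)$. Each of these sectors is contained in a rectangle with sides $O(M)$ and $O(1+M/U)$, and so contains $O(M+M^2/U)$ points of $\fb_0$. Summing over arcs and classes in \eqref{LS} gives the lemma.
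\end{proof}

We claim that
\begin{equation}\label{A2}
\sum_{k\in\Z}A(k)^2\ll1.
\end{equation}
Let $M$ and $U$ run over powers of $2$, and let $A_M(k)$ be the part of $A(k)$ with $M\leqslant\Nm\fa<2M$. For $U\leqslant k<2U$ and fixed $\sigma\in(0,a)$, formula \eqref{Wmellin} and the bound $|\Gamma(s)|\leqslant\Gamma(\operatorname{Re}s)$ give
\[
|A_M(k)|\ll U^{\sigma-a}\int_{(\sigma)}\Big|\sum_{M\leqslant\Nm\fa<2M}\frac{\xi^k(\fa)}{\Nm\fa^{1/2+s}}\Big|\,\Big|\frac{H(s)}s\Big|\,|\mathrm ds|.
\]
By Minkowski's inequality and Lemma \ref{L4},
\[
\Big(\sum_{U\leqslant k<2U}|A_M(k)|^2\Big)^{1/2}\ll U^{\sigma-a}M^{\epsilon-\sigma}(U+M)^{1/2}.
\]
Fix $\epsilon$ with $0<3\epsilon<a-\frac12$. Take $\sigma=2\epsilon$ when $M\leqslant U$, and $\sigma=\frac12+2\epsilon$ when $M>U$. Summing over $M$, we get
\[
\Big(\sum_{U\leqslant k<2U}A(k)^2\Big)^{1/2}\ll U^{\frac12-a+2\epsilon}.
\]
The exponent is negative and $A$ is even, so \eqref{A2} follows.

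Now let $c\in(0,\sqrt2)$, $\theta\in(c^2/4,\frac12)$ and $a\in(\frac12,1-\theta)$. Lemma \ref{L2}, the Cauchy--Schwarz inequality and \eqref{A2} give
\[
|\KK|\gg\Big(\sum_{k\in\KK}|A(k)|\Big)^2\geqslant T^{2(1-a-\theta)-o(1)}.
\]
Half of the elements of $\KK$ are positive. Taking $\theta$ close to $c^2/4$ and $a$ close to $\frac12$ proves the first claim. If $c<\sqrt{2(1-\beta)}$, then $1-c^2/2>\beta$, so some of these $k$ exceed $T^\beta$. This proves the second claim.

\section{Proof of Theorem \ref{T3}}

Here $F=\Q$ and $d=1$. For $k\geqslant1$, put
\[
\gamma_k(s)=\Big(\frac{\sqrt D}\pi\Big)^s\,\Gamma\Big(\frac{s+it_k}2\Big)\Gamma\Big(\frac{s-it_k}2\Big).
\]
By Hecke's theorem, $\gamma_k(s)L(s,\xi^k)$ is entire and bounded in vertical strips. It is invariant under $s\mapsto1-s$, because $L(s,\xi^{-k})=L(s,\xi^k)$ and the root number is $\xi^k((\sqrt D))=1$.

Lemma \ref{L3} does not apply to these gamma factors. In its place we use the characteristic functions of Linnik's distributions \cite{Li}. Put $\kappa=h\sqrt D/(2\log\eta)$.

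\begin{lemma}\label{L5}
For every $a\in(\frac12,1)$, the functions
\[
W_\nu(k)=\frac1{(\kappa|k|)^a+\nu^a},\qquad\omega(k)=(\kappa|k|)^{-a}
\]
are admissible with exponent $a$.
\end{lemma}

\begin{proof}
As a function of a real variable, $W_\nu$ is even and continuous, it is convex on $[0,\infty)$, and it decreases to $0$ there. By P\'olya's criterion (see \cite[Section XV.3]{Fe}), it is the Fourier transform of a finite non-negative measure on $\mathbb R$. So its restriction to $\Z$ is positive definite. Products of positive definite functions are positive definite, and
\[
W_\nu-W_\mu=(\mu^a-\nu^a)\,W_\nu W_\mu.
\]
This proves (W1). Conditions (W2) and (W3) are immediate, with $\sigma=a$ and $C=1/\kappa$.

For (W4) we may assume that $k\geqslant1$. Let $G(s)=\pi/(a\sin(\pi s/a))$. This function is odd and decays exponentially in vertical strips. Its only pole in $|\operatorname{Re}s|<a$ is at $s=0$, with residue $1$. Fix $\sigma\in(\frac12,a)$. Then
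\begin{equation}\label{Linnik}
\frac1{2\pi i}\int_{(\sigma)}G(s)x^{-s}\dd s=\frac1{1+x^a}\qquad(x>0).
\end{equation}
As in the proof of Lemma \ref{L3}, the functional equation gives
\[
L(\tfrac12,\xi^k)=\frac2{2\pi i}\int_{(\sigma)}L(\tfrac12+s,\xi^k)\,\frac{\gamma_k(\frac12+s)}{\gamma_k(\frac12)}\,G(s)\dd s.
\]
On the line $\operatorname{Re}s=\sigma$ we have $|L(\frac12+s,\xi^k)|\leqslant\zeta_K(\frac12+\sigma)$. By Stirling's formula, the quotient of gamma factors is $O((k+|s|)^\sigma)$ on the whole line. For $|\operatorname{Im}s|\leqslant k^{1/4}$, it equals $(\kappa k)^s(1+O(|s|^2/k))$. So replacing the quotient by $(\kappa k)^s$ changes the integral by $O(k^{\sigma-1})=O(1)$. Expanding the Dirichlet series and using \eqref{Linnik}, we obtain
\[
L(\tfrac12,\xi^k)=2\sum_\fa\frac{\xi^k(\fa)}{\sqrt{\Nm\fa}}\cdot\frac1{1+(\Nm\fa/\kappa k)^a}+O(1)=\frac{2A(k)}{\omega(k)}+O(1).
\]
This is (W4).
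\end{proof}

Given $c<\sqrt2$, choose $\theta\in(c^2/4,\frac12)$ and $a\in(\frac12,1-\theta)$. Theorem \ref{T3} now follows from Lemmas \ref{L2} and \ref{L5}.

\section{Proof of Theorem \ref{T4}}

On principal ideals, we have
\[
\xi^k((\alpha))=\prod_{j=1}^d\Big(\frac{\iota_j(\alpha)}{|\iota_j(\alpha)|}\Big)^{4hwk_j}.
\]
Let $d_K$ and $\mathfrak D$ be the discriminant and the different of $K$ over $\Q$. By Hecke's theorem (see \cite[Chapter VII, \S8]{Ne}), the function $\Lambda_k$ with $Q=\sqrt{|d_K|}/(2\pi)^d$ and $g=2hw$ is entire and bounded in vertical strips for $k\neq0$. It satisfies
\[
\Lambda_k(s)=i^{-4hw(|k_1|+\dots+|k_d|)}\,\xi^k(\mathfrak D)\,\Lambda_{-k}(1-s).
\]

The power of $i$ equals $1$, and $\Lambda_{-k}=\Lambda_k$ by \eqref{conj}. Each $\xi_j$ is the square of the character $\fa\mapsto\iota_j(\alpha/\alpha')^w$, which also satisfies \eqref{conj}. Since $\mathfrak D'=\mathfrak D$, this character takes the value $\pm1$ at $\mathfrak D$. Hence $\xi^k(\mathfrak D)=1$, and Lemma \ref{L3} applies.

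Given $c<\sqrt2$, choose $\theta\in(c^2/4,\frac12)$ and $a\in(\frac12,1-\theta)$ as before. For all large $T$, Lemma \ref{L2} gives $k$ with $0<|k|\leqslant T$ and $L(\frac12,\xi^k)\geqslant e^{c\V(T^d)}$. Since $\V(T^d)=(\sqrt d+o(1))\V(T)$, the theorem follows.

\section{Further Discussions, Conjectures and Problems}

We do not expect the scale $\V$ to be the true one. Model the numbers $\xi^k(\fP)$ by independent random points on the unit circle. Then the sum over primes up to $y$ in $\log L(\frac12,\xi^k)$ has variance asymptotic to $\log_2y$, just as for quadratic Dirichlet characters. The heuristic of Farmer, Gonek and Hughes \cite{FGH} therefore suggests the following.

\begin{conjecture}
For every fixed quadratic field, as $T\to\infty$,
\[
\max_{1\leqslant k\leqslant T}L(\tfrac12,\xi^k)=\exp\Big((1+o(1))\sqrt{\log T\log_2T}\Big).
\]
\end{conjecture}

On the scale $\V$, our constant $\sqrt2$ comes from the restriction $\theta<\frac12$ in Lemma \ref{L2}. This restriction is forced by the single term $k=0$, whose contribution $A(0)|\M|^2$ must not outweigh the rest of $I_2$. A resonator with $T^{1-o(1)}$ terms would give the constant $2$.

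\begin{problem}
Can $\sqrt2$ be replaced by $2$ in Theorems \ref{T1} and \ref{T3}?
\end{problem}

Our proof uses the fact that the characters $\xi^k$ form a group. CM forms with trivial nebentypus correspond instead to a non-trivial coset, and the off-diagonal terms then have both signs. The same difficulty arises for $L(\frac12+it,\chi)$ with a fixed non-principal character $\chi$; see \cite{BDHHS}. A similar loss of positivity occurs if $k$ is restricted to a dyadic interval.

\begin{problem}
Show that $\log L(\frac12,f)\gg\V(\ell)$ for infinitely many newforms $f$ of fixed level, weight $\ell$ and trivial nebentypus, and in particular for forms of level one.
\end{problem}

\begin{problem}
Show that $\max_{T\leqslant k\leqslant2T}\log|L(\frac12,\xi^k)|\gg\V(T)$ for all large $T$.
\end{problem}

\end{document}
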